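\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Extendability and maximality\\ of spaces of hypercyclic vectors}
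\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a linear space of hypercyclic vectors can always be enlarged to a bigger one, a problem recently raised by Carvalho Silva, Ribeiro, and Var\~ao. In dimension one it can, by the Herrero--Bourdon theorem. We prove that the answer is negative in every higher finite dimension and for closed infinite-dimensional subspaces. More precisely, we construct an invertible mixing operator on Hilbert space that has, for each $d\in\{2,3,\dots,\infty\}$, a closed $d$-dimensional space of hypercyclic vectors which is maximal under inclusion. In the opposite direction, we show that for every operator an infinite-dimensional $\sigma$-compact space of hypercyclic vectors can be enlarged by continuum many dimensions. The same holds for finite-dimensional spaces if the operator is chaotic or satisfies Kitai's criterion.
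\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}
A vector $x$ in a Banach space $X$ is \emph{hypercyclic} for a bounded linear operator $T$ on $X$ if its orbit $\{T^mx\colon m\geq0\}$ is dense in $X$. The set of such vectors is denoted by $\HC(T)$, and $T$ is \emph{hypercyclic} if $\HC(T)\neq\emptyset$. A \emph{hypercyclic manifold} is a linear subspace of $X$ contained in $\HC(T)\cup\{0\}$. We refer to \cite{BM, GEP} for linear dynamics and to \cite{ABPS} for the general search for linear structure in non-linear sets. One of the best known results common to the two areas is the theorem of Herrero \cite{Herrero} and Bourdon \cite{Bourdon}, extended to real scalars by B\`es \cite{Bes}: every hypercyclic vector belongs to a dense hypercyclic manifold. This manifold can be taken of dimension $\mathfrak c$ \cite{Bernal}. Closed infinite-dimensional hypercyclic manifolds, on the other hand, exist for some hypercyclic operators and not for others \cite{Montes}.

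The Herrero--Bourdon theorem is an extension theorem for one-dimensional manifolds, and it is natural to ask what happens in higher dimension. Extension questions of this kind underlie the homogeneous lineability of \cite{BG} and the $(\alpha,\beta)$-lineability of \cite{FPT}. For hypercyclic vectors the question was studied by Carvalho Silva, Ribeiro, and Var\~ao \cite{CRV}, who state as open the general problem of extending a given hypercyclic manifold to a larger one. Assuming that $T$ satisfies Kitai's criterion, they extend the manifolds $\{f(T)x\colon f\text{ entire}\}$. Under the same assumption they extend those manifolds of at most countable dimension on which a subsequence of $(T^m)$ tends pointwise to $0$, a class that includes the generic finite-dimensional ones. More recently, Barbosa \cite{Barbosa} obtained closed infinite-dimensional extensions of one-dimensional manifolds under a spectral condition on $T$. \smallskip

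In this paper we solve the general problem in the negative. Let us call a hypercyclic manifold \emph{maximal} if no other hypercyclic manifold contains it. Zorn's lemma always yields maximal manifolds, so the issue is whether a manifold that is finite-dimensional, or at least closed and proper, can be maximal. Our main result (Theorem \ref{thm: main}) gives a single invertible mixing operator $T$ on the real or complex separable Hilbert space which has a closed maximal hypercyclic manifold $W_d$ of dimension $d$, for every $d\in\{2,3,\dots,\infty\}$. In fact, every coset of $W_d$ other than $W_d$ itself contains a vector whose orbit tends to infinity. Thus the extension property in the Herrero--Bourdon theorem already fails for planes, even when the operator has a closed infinite-dimensional hypercyclic manifold.

Two positive results, proved in Section \ref{sec: positive}, show that there is little room to improve the example. First, an infinite-dimensional $\sigma$-compact hypercyclic manifold is never maximal, whatever the operator (Theorem \ref{thm: sigma}). Therefore, among the cardinals not exceeding $\aleph_0$, the possible dimensions of a maximal hypercyclic manifold are exactly $2,3,4,\dots$ (Corollary \ref{cor: dimensions}). Second, if $T$ is chaotic or satisfies Kitai's criterion, then every finite-dimensional hypercyclic manifold is contained in a dense one of dimension $\mathfrak c$ (Theorem \ref{thm: kitai}). Both results strengthen the theorems from \cite{CRV} quoted above.

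The operator is constructed in Section \ref{sec: operator}. We impose a sparse sequence of approximate identities between orbits and build the norm around them, a method that goes back to Enflo \cite{Enflo} and Read \cite{Read}; see also \cite{DR}. Maximality is proved in Section \ref{sec: maximal} by a measure estimate on a two-parameter family, as in the argument of Borichev against common hypercyclic vectors (see \cite{AG, Shkarin}). Here that estimate is not sufficient by itself: the series it produces must diverge, because $W_d$ consists of hypercyclic vectors. The additional ingredient is Lemma \ref{lem: two returns}, which shows that any other coset of $W_d$ can use only a very small part of the return times of $W_d$. Section \ref{sec: final} contains a comment on uncountable dimensions and some open problems.

\section{Preliminaries}\label{sec: prelim}
The scalar field $\K$ is either $\R$ or $\mathbb C$, and $\N=\{1,2,\dots\}$. Operators are linear and bounded. Subspaces are linear, and they are closed only when we say so. Inner products are linear in the first variable. In a Hilbert space, $P_F$ is the orthogonal projection onto the closed subspace $F$, and $P_\theta$ is the one onto the line spanned by $\theta$. For unit vectors $\theta,\theta'$ we put
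\begin{equation}\label{eq: alpha}
 \alpha(\theta,\theta')\coloneqq\big(1-|\ip{\theta}{\theta'}|^2\big)^{1/2}=\dist(\theta,\K\theta')=\|P_\theta-P_{\theta'}\|.
\end{equation}

An operator $T$ is \emph{mixing} if, for all non-empty open sets $U$ and $U'$, the set $T^m(U)$ meets $U'$ for every large $m$. It is \emph{chaotic} if it is hypercyclic and has a dense set of periodic points. Kitai's criterion is the classical sufficient condition for mixing. All we need to know about it is that it requires $T^mx\to0$ for a dense set of vectors $x$.

We shall use the following three results; the first two can also be found in \cite{GEP}.

\begin{thm}[\cite{Herrero, Bourdon, Bes}]\label{thm: HB}
Let $T$ be an operator on a Banach space and let $x\in\HC(T)$. Then $p(T)$ has dense range for every non-zero polynomial $p$ over $\K$. Consequently, the vectors $p(T)x$ form a dense infinite-dimensional hypercyclic manifold.
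\end{thm}

\begin{thm}[\cite{Ansari}]\label{thm: Ansari}
If $T$ is an operator on a Banach space, then $\HC(T^p)=\HC(T)$ for every $p\in\N$.
\end{thm}

\begin{thm}[\cite{Mycielski}]\label{thm: Myc}
Let $Y$ be a non-empty separable complete metric space without isolated points and, for $n\in\N$, let $\mathcal R_n$ be a residual subset of $Y^n$. Then there is a dense set $C\subseteq Y$ of cardinality $\mathfrak c$ such that, for every $n$, each $n$-tuple of distinct points of $C$ belongs to $\mathcal R_n$.
\end{thm}

\section{Extendable manifolds}\label{sec: positive}
In this section $T$ is a hypercyclic operator on a Banach space $X$. Both extension theorems reduce to the density of certain open sets. The reduction relies on Mycielski's theorem, which has been used for related purposes in \cite{AS, CRV}.

\begin{nota}
For $\mathbf x\in X^n$ and $\lambda\in\K^n$ we write $\lambda\cdot\mathbf x\coloneqq\sum_{i}\lambda_ix_i$, and we let $\Sigma_n\coloneqq\{\lambda\in\K^n\colon\max_i|\lambda_i|=1\}$. If $K\subseteq X$ is compact and $U\subseteq X$ is open and non-empty, then
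\begin{equation*}
 \mathcal O_n(K,U)\coloneqq\Big\{\mathbf x\in X^n\colon \Sigma_n\cdot\mathbf x+K\subseteq\bigcup_{m\geq0}T^{-m}(U)\Big\}.
\end{equation*}
This set is open, because $\Sigma_n\cdot\mathbf x+K$ is compact.
\end{nota}

\begin{lem}\label{lem: reduction}
Let $W$ be a $\sigma$-compact hypercyclic manifold and let $Y\neq\{0\}$ be a closed subspace of $X$. Suppose that $\mathcal O_n(K,U)\cap Y^n$ is dense in $Y^n$ for all $n$, all compact $K\subseteq W$, and all $U$. Then $Y$ has a dense subspace $M$ of dimension $\mathfrak c$ such that $M\cap W=\{0\}$ and $W\oplus M$ is a hypercyclic manifold.
\end{lem}

\begin{proof}
Let $K$ run over a countable cover of $W$ by compact subsets and $U$ over a countable base of $X$. The intersection $\mathcal R_n$ of the corresponding sets $\mathcal O_n(K,U)\cap Y^n$ is residual in $Y^n$. Take $C$ as in Theorem \ref{thm: Myc}. If $z$ is a non-trivial linear combination of distinct elements of $C$ and $w\in W$, then a rescaling shows that $z+w$ is hypercyclic; in particular, $z+w\neq0$. Hence $C$ is linearly independent modulo $W$, and $M\coloneqq\Span C$ is as required.
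\end{proof}

\begin{lem}\label{lem: density}
Let $W$ be an infinite-dimensional hypercyclic manifold and let $K\subseteq W$ be compact. Then $\mathcal O_n(K,U)\cap W^n$ is dense in $W^n$ for all $n$ and $U$.
\end{lem}

\begin{proof}
Fix $\mathbf x\in W^n$ and $\delta>0$. By compactness, there is a finite-dimensional subspace $F$ of $W$ such that $\dist(z,F)<3^{-n}\delta$ for all $z\in\Sigma_n\cdot\mathbf x+K$. Riesz's lemma gives unit vectors $u_1,\dots,u_n\in W$ with $\dist(u_i,F+\Span\{u_1,\dots,u_{i-1}\})\geq1/2$. If $t=\dist(\lambda\cdot\mathbf u,F)$, then $|\lambda_n|\leq2t$ and $\dist(\sum_{i<n}\lambda_iu_i,F)\leq3t$. Iterating, we get $\max_i|\lambda_i|\leq3^nt$. So, for $\lambda\in\Sigma_n$ and $w\in K$, the vector $\lambda\cdot(\mathbf x+\delta\mathbf u)+w$ has positive distance from $F$. It is then a non-zero element of $W$, hence it is hypercyclic. Thus $\mathbf x+\delta\mathbf u\in\mathcal O_n(K,U)$.
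\end{proof}

Taking $Y=\overline W$ in Lemma \ref{lem: reduction}, we obtain our first extension theorem. It applies in particular to all hypercyclic manifolds of dimension $\aleph_0$.

\begin{thm}\label{thm: sigma}
Let $W$ be an infinite-dimensional $\sigma$-compact hypercyclic manifold. Then $\overline W$ has a subspace $M$ of dimension $\mathfrak c$ such that $M\cap W=\{0\}$ and $W\oplus M$ is a hypercyclic manifold.
\end{thm}

\begin{rmk}
Let $x\in\HC(T)$ and let $W$ consist of the vectors $f(T)x$, where $f=\sum c_kz^k$ is a power series over $\K$ with radius of convergence greater than $\|T\|$. For each $N$, the bounds $|c_k|\leq N(\|T\|+1/N)^{-k}$ define a compact subset of $W$, so $W$ is $\sigma$-compact. A non-zero $f$ is the product of a polynomial and a series $g$ without zeros in the disc $\{|z|\leq\|T\|\}$, and $g(T)$ is invertible. By Theorem \ref{thm: HB}, $f(T)$ has dense range, whence $f(T)x\in\HC(T)$. Theorem \ref{thm: sigma} therefore applies to $W$. In particular, $\{f(T)x\colon f\text{ entire}\}$ can be enlarged by $\mathfrak c$ dimensions for every hypercyclic $T$, without the use of Kitai's criterion made in \cite{CRV}.
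\end{rmk}

For finite-dimensional manifolds we need an assumption on the operator. The following one holds for chaotic operators and under Kitai's criterion.

\begin{thm}\label{thm: kitai}
Suppose that the subspace
\begin{equation*}
 X_0\coloneqq\{x\in X\colon (T^{pm}x)_{m}\text{ converges for some }p\in\N\}
\end{equation*}
is dense in $X$, and let $W$ be any $\sigma$-compact hypercyclic manifold. Then $X$ has a dense subspace $M$ of dimension $\mathfrak c$ such that $M\cap W=\{0\}$ and $W\oplus M$ is a hypercyclic manifold.
\end{thm}

\begin{proof}
The open set $\mathcal O_n(\{0\},U)$ is dense in $X^n$, since it contains all linearly independent $n$-tuples from the manifold in Theorem \ref{thm: HB}. Hence $X_0^n\cap\mathcal O_n(\{0\},U)$ is dense as well. By Lemma \ref{lem: reduction}, it is enough to check that every $\mathbf x$ in this set belongs to $\mathcal O_n(K,U)$ for each compact $K\subseteq W$. Let $\lambda\in\Sigma_n$ and $w\in K$. If $w=0$, the orbit of $\lambda\cdot\mathbf x+w$ meets $U$ by the choice of $\mathbf x$. If $w\neq0$, take $p$ such that $(T^{pm}(\lambda\cdot\mathbf x))_m$ converges. By Theorem \ref{thm: Ansari}, every tail of $(T^{pm}w)_m$ is dense in $X$, so $\lambda\cdot\mathbf x+w$ is hypercyclic.
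\end{proof}

\section{A mixing operator on Hilbert space}\label{sec: operator}
We now construct the operator $T$ and the subspaces $W_d$. The operator will be the adjoint of a shift on a Hilbert space of vector-valued sequences. We first choose the parameters and the norm. We then produce enough sequences of finite norm, and we finish by proving that $T$ is mixing and that each $W_d$ is a hypercyclic manifold.

Let $(E,|\cdot|)$ be a Hilbert space with a fixed orthonormal basis, indexed by $\N$. Partitioning the basis, we write $E$ as the orthogonal sum of an infinite-dimensional subspace $E_*$ and of subspaces $V_d$ of Hilbert dimension $d$, for $d\in\{2,3,\dots,\infty\}$. A \emph{block} is the span of finitely many basis vectors, and $E_{00}$ is the union of all blocks.

By a \emph{sequence} we shall mean a function $a\colon\Z\to E$. Operators on $E$ act on sequences term by term, and $S$ is the shift given by $(Sa)(m)\coloneqq a(m-1)$. For $v\in E$, the sequence $\delta_0v$ equals $v$ at $0$ and vanishes elsewhere. For a sequence $a$ and a symmetric set $J\subseteq\Z$ we put
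\begin{equation*}
 |a|^2\coloneqq\sum_{m\in\Z}|a(m)|^2,\qquad \|a\|_0^2\coloneqq\sum_{m\in\Z}4^{-|m|}|a(m)|^2,\qquad \|a\|_J^2\coloneqq\sum_{s\in J}\|S^sa\|_0^2.
\end{equation*}
All our error terms will be controlled by the two inequalities
\begin{equation}\label{eq: far}
\begin{aligned}
 \|a\|_0&\leq2^{-t}|a| &&\text{if $a$ vanishes on $(-t,t)$,}\\
 \|a\|_J&\leq2^{1-t}|a| &&\text{if the support of $a$ has distance at least $t$ from $J$.}
\end{aligned}
\end{equation}

Let $\mathcal Y$ be the countable set of finitely supported $E_{00}$-valued sequences whose terms have coordinates in $\K\cap(\mathbb Q+i\mathbb Q)$. Fix a list $(d_j,y_j)_{j\in\N}$ in which every element of $\{2,3,\dots,\infty\}\times\mathcal Y$ occurs infinitely often. We proceed in stages. At stage $j$ we define an interval $I_j=\{p_j,\dots,p_{j+1}-1\}$, where $p_1=1$, together with the objects indexed by $k\in I_j$. In the following, the norm of an operator on sequences refers to $|\cdot|$.

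\begin{enumerate}
\item Choose a block $G_j$ that contains all earlier blocks $G_{j'}$ and $E_k$, the first $j$ basis vectors, the terms of $y_j$, and a non-zero vector of $V_{d_j}$. Let $F_j\coloneqq G_j\cap V_{d_j}$, and let $\Omega_j$ be a finite $1/j$-dense subset of $\{\omega\in\K\colon|\omega|=1\}$. Put
\begin{equation*}
 C_j\coloneqq\prod_{k<p_j}(2+\|Y_k\|),\qquad N_j\coloneqq|\Omega_j|\,(1+2j^2C_j)^{(\dim F_j)^2},\qquad \sigma_j\coloneqq2^jN_j.
\end{equation*}

\item Let $\Theta_j$ be a maximal set of unit vectors of $F_j$ such that $\alpha(\theta,\theta')\geq1/(j\sigma_j)$ for distinct $\theta,\theta'\in\Theta_j$. It is finite, by compactness. Enumerate the vectors $\omega\theta$, where $\omega\in\Omega_j$ and $\theta\in\Theta_j$, as $(\theta_k)_{k\in I_j}$; this defines $p_{j+1}$. For $k\in I_j$ put
\begin{gather*}
 D_k\coloneqq j\,(P_{V_{d_j}}-P_{F_j}+P_{\theta_k})+\sigma_j^{-1}(P_{F_j}-P_{\theta_k}),\\
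 (Y_ka)(m)\coloneqq\Big(\sum_{s\in\Z}\ip{a(m+s)}{y_j(s)}\Big)\theta_k.
\end{gather*}

\item Choose blocks $E_k\subseteq E_*$, for $k\in I_j$, of the same dimension as $G_j$, orthogonal to each other and to $G_j$. Write $P_k\coloneqq P_{E_k}$. Let $Z_k$ be an operator on $E$ that vanishes on $G_j^\perp$ and is such that $2^kZ_k$ maps $G_j$ isometrically onto $E_k$.

\item Choose an integer $Q_j\geq\max\{Q_{j-1},\sigma_j,4^{p_{j+1}},C_{j+1}\}$ such that $y_j$ is supported in $[-Q_j,Q_j]$. Then choose integers $n_k\geq\max\{100\,n_{k-1},1000\,Q_j\}$, for $k\in I_j$. Here $Q_0=n_0=0$.
\end{enumerate}

Let $J_k\coloneqq\{s\in\Z\colon n_k/2\leq|s|\leq n_{k+1}/2\}$. For a sequence $a$ we define
\begin{gather}
 q_k(a)^2\coloneqq\|D_k(S^{-n_k}-Y_k)a\|_0^2+\|4^k(P_k-Z_k)a\|_0^2+\|4^kP_ka\|_{J_k}^2,\label{eq: q}\\
 \|a\|_k^2\coloneqq\|a\|_0^2+\sum_{l=1}^kq_l(a)^2,\qquad \|a\|\coloneqq\sup_k\|a\|_k.\notag
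\end{gather}
The first term in \eqref{eq: q} will create hypercyclic vectors, and the other two will make the operator mixing. By Fatou's lemma, each $\|\cdot\|_k$ is lower semicontinuous under pointwise convergence. It follows that the sequences with $\|a\|<\infty$ form a separable Hilbert space. Since all the operators in \eqref{eq: q} commute with $S$, we have $\|S^{\pm1}a\|\leq2\|a\|$.

Sequences of finite norm are obtained by correcting a finitely supported sequence once for each $k$. The $k$-th correction is
\begin{equation*}
 \Phi_k\coloneqq I+Z_k+S^{n_k}Y_k.
\end{equation*}
We say that $a$ is \emph{$k$-admissible} if it is finitely supported, takes values in $E_{00}$, and satisfies $P_la=0$ for all $l\geq k$. In this case $\Phi_ka$ is $(k+1)$-admissible.

We record some consequences of our choices, to be used without further mention. If $k\in I_j$ and $l'\leq l\leq k$, then the numbers $\|D_l\|$, $\|Y_l\|$, $4^l$, and $\|\Phi_l\cdots\Phi_{l'}\|$ are at most $Q_j$, while
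\begin{equation}\label{eq: Q}
 (2Q_j)^{10}\leq2^{n_k/100}.
\end{equation}
For $l\leq k$, the operators $D_l$, $Y_l$, and $Z_l$ annihilate all $E_k$-valued sequences. Moreover, $P_lY_k=0$ for all $l$ and $k$. Finally, $Y_k$ moves supports by at most $n_k/1000$. Hence, if $a$ is supported in $[-s,t]$, then $\Phi_l\cdots\Phi_{l'}a$ is supported in $[-s,t+1.1\,n_l]$.

\begin{lem}\label{lem: one step}
If $a$ is $k$-admissible and supported in $[-n_k/3,n_k/3]$, then
\begin{equation*}
 \|\Phi_ka\|_k\leq(1+2^{-k})\|a\|_{k-1}+2^{-n_k/8}|a|.
\end{equation*}
\end{lem}

\begin{proof}
Let $k\in I_j$ and write $Q\coloneqq Q_j$, $n\coloneqq n_k$, and $u\coloneqq S^nY_ka$. Then $u$ is supported in $[0.6n,1.4n]$, $|u|\leq Q|a|$, and $P_lu=0$ for all $l$. So $\|u\|_{k-1}$ is bounded by a sum of fewer than $2k$ terms $\|f\|_0$, where $|f|\leq2Q^3|a|$ and $f$ vanishes on $(-n/2,n/2)$. Also, $q_l(Z_ka)=0$ for $l<k$, whence $\|Z_ka\|_{k-1}\leq2^{-k}\|a\|_0$. By \eqref{eq: far},
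\begin{equation*}
 \|\Phi_ka\|_{k-1}\leq(1+2^{-k})\|a\|_{k-1}+4Q^42^{-n/2}|a|.
\end{equation*}
To estimate $q_k(\Phi_ka)$, we compute
\begin{equation*}
 D_k(S^{-n}-Y_k)\Phi_ka=D_k(S^{-n}a-Y_ku),\qquad (P_k-Z_k)\Phi_ka=-Z_ku,\qquad P_k\Phi_ka=Z_ka.
\end{equation*}
The first two sequences vanish on $(-n/2,n/2)$, and the support of the third has distance at least $n/6$ from $J_k$. Thus $q_k(\Phi_ka)\leq5Q^32^{-n/6}|a|$. It remains to note that $9Q^42^{-n/6}\leq2^{-n/8}$, by \eqref{eq: Q}.
\end{proof}

\begin{lem}\label{lem: extension}
If $a$ is $k$-admissible, then $\Phi_l\cdots\Phi_ka$ converges pointwise, as $l\to\infty$, to a sequence $a^{[k]}$ of finite norm. If, in addition, $a$ is supported in $[-n_k/3,n_k/3]$, then
\begin{equation}\label{eq: extension}
 \|a^{[k]}\|\leq3\|a\|_{k-1}+2^{-n_k/10}|a|\qquad\text{and}\qquad a^{[k]}(0)-a(0)\in E_*.
\end{equation}
\end{lem}

\begin{proof}
Put $a_k\coloneqq a$ and $a_{l+1}\coloneqq\Phi_la_l$. For large $l$, the $l$-admissible sequence $a_l$ is supported in $[-n_l/3,n_l/3]$. We may therefore assume that the additional condition holds, and then this is true for every $l\geq k$. For $m<0.6\,n_l$ we have $a_{l+1}(m)=(I+Z_l)a_l(m)$. Since $\|Z_l\|\leq2^{-l}$ and $Z_l$ takes values in $E_*$, this gives both the convergence and the second assertion in \eqref{eq: extension}. Next, $|a_l|\leq2^{n_l/100}|a|$ and $\prod_l(1+2^{-l})<3$, so Lemma \ref{lem: one step} yields
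\begin{equation*}
 \|a_{l+1}\|_l\leq3\|a\|_{k-1}+3\sum_{r\geq k}2^{-n_r/8+n_r/100}|a|\leq3\|a\|_{k-1}+2^{-n_k/10}|a|.
\end{equation*}
The norm estimate follows by lower semicontinuity.
\end{proof}

We call the sequences $a^{[k]}$ \emph{elementary}. The map $a\mapsto a^{[k]}$ is linear, commutes with $S$, and satisfies $a^{[k]}=(\Phi_ka)^{[k+1]}$. In particular, $k$ can always be increased. Hence the elementary sequences form a linear space, invariant under $S$ and $S^{-1}$, and each of them has a representation to which \eqref{eq: extension} applies.

Let $H$ be the closure of this space in the norm $\|\cdot\|$, and let $T$ be the adjoint of the operator $S^{-1}$ on $H$. Then $T$ is invertible. Let $\iota\colon E\to H$ be the adjoint of the evaluation $a\mapsto a(0)$, and put
\begin{equation*}
 W_d\coloneqq\iota(V_d).
\end{equation*}
For $a,x\in H$, $v\in E$, and $m\in\Z$ we have
\begin{equation}\label{eq: duality}
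 \ip{a}{T^m\iota v}=\ip{a(m)}{v}\qquad\text{and}\qquad\ip{S^ma}{T^mx}=\ip{a}{x}.
\end{equation}
By the first identity, the vectors $T^m\iota v$, with $m\in\Z$ and $v\in E_{00}$, span a dense subspace of $H$. Consequently, the vectors $\hat y\coloneqq\sum_sT^s\iota y(s)$, with $y\in\mathcal Y$, are dense in $H$.

\begin{lem}\label{lem: separation}
The subspace $W_d$ is closed, and $\iota$ is an isomorphism of $V_d$ onto $W_d$. Moreover, for every $x\in H\setminus W_d$ there is an elementary sequence $\Lambda$ such that $\Lambda\perp W_d$ and $\ip{\Lambda}{x}\neq0$.
\end{lem}

\begin{proof}
Write $V\coloneqq V_d$. By \eqref{eq: extension}, the map $v\mapsto(\delta_0v)^{[1]}$ extends from $V\cap E_{00}$ to an operator $L\colon V\to H$ such that $\|L\|\leq4$ and $P_V(Lv)(0)=v$. Thus $|v|^2=\ip{Lv}{\iota v}\leq4|v|\,\|\iota v\|$ for $v\in V$, which proves the first assertion.

If $a$ is elementary, then $P_Va(0)\in E_{00}$ by \eqref{eq: extension}. So $a-LP_Va(0)$ is elementary, and it is orthogonal to $W_d$. If $x$ is orthogonal to all these sequences, then
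\begin{equation*}
 \ip{a}{x}=\ip{LP_Va(0)}{x}=\ip{a}{\iota L^*x}
\end{equation*}
for every elementary $a$. This means that $x=\iota L^*x\in W_d$.
\end{proof}

We can now read off the dynamical properties of $T$ from \eqref{eq: q}.

\begin{prop}\label{prop: mixing}
The operator $T$ is mixing.
\end{prop}

\begin{proof}
Let $H_0$ be the set of those $x\in H$ for which
\begin{equation*}
 \inf_{x'\in H}\big(\|x'-x\|+\|T^mx'\|\big)\to0\qquad\text{as }|m|\to\infty.
\end{equation*}
It is a closed subspace, invariant under $T$ and $T^{-1}$. Let $v\in E_{00}$. For large $j$ we have $v\in G_j$. Given $k\in I_j$, put $v'\coloneqq4^kZ_kv$. Then $v'\in E_k$, $|v'|=2^k|v|$, and $Z_k^*v'=v$. For $a\in H$ and $m\in J_k$,
\begin{equation*}
 \ip{a}{\iota v'-\iota v}=\ip{(P_k-Z_k)a(0)}{v'}\qquad\text{and}\qquad\ip{a}{T^m\iota v'}=\ip{P_ka(m)}{v'}.
\end{equation*}
By \eqref{eq: q}, both $\|\iota v'-\iota v\|$ and $\|T^m\iota v'\|$ are at most $4^{-k}|v'|=2^{-k}|v|$. Every $m$ with $|m|$ large belongs to some $J_k$ with $k$ large, so $\iota v\in H_0$. It follows that $H_0=H$.

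Therefore, given $x,z\in H$, there are $x_m\to x$ and $z_m\to z$ with $T^mx_m\to0$ and $T^{-m}z_m\to0$ as $m\to+\infty$. The vectors $x_m+T^{-m}z_m$ tend to $x$, and their images under $T^m$ tend to $z$.
\end{proof}

\begin{prop}\label{prop: hypercyclic}
Each $W_d$ is a hypercyclic manifold for $T$.
\end{prop}

\begin{proof}
Fix a unit vector $v\in V_d$ and $y\in\mathcal Y$. It suffices to show that $\hat y$ is a limit of points in the orbit of $\iota v$. Let $j\to\infty$ along the indices with $(d_j,y_j)=(d,y)$. Then $P_{F_j}v\to v$. By the maximality of $\Theta_j$ and the choice of $\Omega_j$, there is $k=k(j)\in I_j$ such that
\begin{equation*}
 |(P_{F_j}-P_{\theta_k})v|\leq\frac1{j\sigma_j}\qquad\text{and}\qquad\big|\ip{v}{\theta_k}-|\ip{v}{\theta_k}|\big|\leq\frac1j.
\end{equation*}
Hence $\ip{v}{\theta_k}\to1$. Moreover, $v=D_ku$, where
\begin{equation*}
 u\coloneqq j^{-1}(P_{V_d}-P_{F_j}+P_{\theta_k})v+\sigma_j(P_{F_j}-P_{\theta_k})v
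\end{equation*}
has norm at most $2/j$. For $a\in H$ we have $(Y_ka)(0)=\ip{a}{\hat y}\theta_k$, and so
\begin{equation*}
 \big\langle a,\,T^{n_k}\iota v-\ip{v}{\theta_k}\hat y\big\rangle=\big\langle a(n_k)-(Y_ka)(0),\,v\big\rangle=\big\langle\big(D_k(S^{-n_k}-Y_k)a\big)(0),\,u\big\rangle.
\end{equation*}
The last quantity has modulus at most $2\|a\|/j$. We conclude that $T^{n_k}\iota v\to\hat y$.
\end{proof}

\section{Maximal manifolds}\label{sec: maximal}
The purpose of this section is to prove that the manifolds $W_d$ are maximal. We fix $d$, write $V\coloneqq V_d$ and $W\coloneqq W_d$, and let $e_1,e_2$ be two distinct basis vectors in $V$.

By \eqref{eq: duality}, a lower bound for $\|T^mx\|$ follows from an upper bound for $\|S^mg\|$, for a sequence $g$ that is not orthogonal to $x$. Our first lemma provides such upper bounds. The second one deduces that $T^m$ always expands $\iota e_1$ or $\iota e_2$, at least by a factor of order $\sigma_j$ during stage $j$. This is not yet enough, since the stage may contain more than $\sigma_j$ times $n_i$. The third lemma will allow us to discard all but $N_j$ of them.

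\begin{lem}\label{lem: shifted}
Let $a$ be $(i+1)$-admissible and supported in $[-n_i/10,2n_i]$. Suppose that one of the following holds:
\begin{enumerate}
\item\label{item: all} $n_i/4\leq m<n_{i+1}/4$ and $P_la=0$ for every $l$;
\item\label{item: near} $|m-n_i|\leq i$ and $P_ia=0$.
\end{enumerate}
Then
\begin{equation*}
 \|S^ma^{[i+1]}\|\leq3\|S^{m-n_i}D_ia\|_0+2^{-m/10}|a|.
\end{equation*}
\end{lem}

\begin{proof}
Let $i\in I_j$ and $Q\coloneqq Q_j$. Since $i\leq n_i/1000$, in both cases $n_i/4\leq m<n_{i+1}/4$. Hence $S^ma$ is supported in $[0.6m,n_{i+1}/3]$, and \eqref{eq: extension} gives
\begin{equation*}
 \|S^ma^{[i+1]}\|\leq3\|S^ma\|_i+2^{-0.4m}|a|.
\end{equation*}
We bound $\|S^ma\|_i$ by the sum of the terms that define it, separating $D_lS^{-n_l}$ from $D_lY_l$. One term is $\|S^{m-n_i}D_ia\|_0$, and there are $4i$ others. Those of the form $\|f\|_0$ have $|f|\leq2Q^2|a|$, with $f$ vanishing on $(-m/2,m/2)$. The remaining ones are $\|4^lP_lS^ma\|_{J_l}$, and they are zero unless we are in case \ref{item: near} and $l<i$. In that case $J_l\subseteq[-n_i/2,n_i/2]$ has distance at least $m/3$ from the support of $S^ma$. By \eqref{eq: far},
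\begin{equation*}
 \|S^ma\|_i\leq\|S^{m-n_i}D_ia\|_0+8Q^32^{-m/3}|a|.
\end{equation*}
The conclusion follows, because $24Q^3\leq2^{m/25}$ by \eqref{eq: Q}, and $m\geq250$.
\end{proof}

For $m\geq n_1/4$, take $i$ and $j$ such that $n_i/4\leq m<n_{i+1}/4$ and $i\in I_j$, and define
\begin{equation}\label{eq: eps}
 \e_m\coloneqq3\cdot2^{-|m-n_i|}\sigma_j^{-1}+2^{-m/10}.
\end{equation}

\begin{lem}\label{lem: expansion}
For every large $m$, $\max\{\|T^m\iota e_1\|,\|T^m\iota e_2\|\}\geq1/(2\e_m)$.
\end{lem}

\begin{proof}
Let $i$ and $j$ be as above, with $m$ so large that $e_1,e_2\in G_j$. Choose $e\in\{e_1,e_2\}$ with $|\ip{e}{\theta_i}|^2\leq1/2$, and put $v\coloneqq e-P_{\theta_i}e$. Then $|v|\leq1$ and $\ip{v}{e}\geq1/2$. If $d_j=d$, then $v$ belongs to $F_j$ and is orthogonal to $\theta_i$, so $D_iv=v/\sigma_j$. If $d_j\neq d$, then $v=e$ and $D_iv=0$. In either case, Lemma \ref{lem: shifted}\ref{item: all} shows that $g\coloneqq(\delta_0v)^{[i+1]}$ satisfies $\|S^mg\|\leq\e_m$. By \eqref{eq: extension} and \eqref{eq: duality},
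\begin{equation*}
 \tfrac12\leq\ip{v}{e}=\ip{g}{\iota e}=\ip{S^mg}{T^m\iota e}\leq\e_m\|T^m\iota e\|.\qedhere
\end{equation*}
\end{proof}

Given $x\in H$ and $R>0$, let us say that an index $i$ is \emph{active} if there are $w\in W$ and an integer $m$ such that
\begin{equation*}
 |m-n_i|\leq i\qquad\text{and}\qquad\|T^m(x+w)\|\leq R.
\end{equation*}
If $x\in W$, every index is active. For any other $x$, the active indices of a given stage correspond to almost parallel vectors $\theta_i$.

\begin{lem}\label{lem: two returns}
Let $x\in H\setminus W$ and $R>0$. If $j$ is large enough and $i,i'\in I_j$ are active, then
\begin{equation*}
 \alpha(\theta_i,\theta_{i'})\leq jC_j/\sigma_j.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $i<i'$ and that $\alpha\coloneqq\alpha(\theta_i,\theta_{i'})>0$. Let $(w,m)$ and $(w',m')$ witness that $i$ and $i'$ are active. Let $\Lambda=a^{[k]}$ be given by Lemma \ref{lem: separation}; here $a$ and $k$ depend only on $x$. We shall split $\Lambda$ as $g+g'$, where $g$ and $g'$ are orthogonal to $W$, and both $S^mg$ and $S^{m'}g'$ are small.

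Write $p\coloneqq p_j$, $Q\coloneqq Q_j$, and $\sigma\coloneqq\sigma_j$. For large $j$ we have $\Lambda=b^{[p]}$, where $b\coloneqq\Phi_{p-1}\cdots\Phi_ka$ takes values in $G_j$, is supported in $[-n_p/50,n_p/50]$, and satisfies $|b|\leq C_j|a|$. As $\Lambda\perp W$, \eqref{eq: extension} gives $P_Vb(0)=0$.

The vectors $\theta_i$ and $\theta_{i'}$ belong to $V_{d_j}$, which need not be $V$. The vector
\begin{equation*}
 \eta\coloneqq\alpha^{-2}(\theta_i-P_{\theta_{i'}}\theta_i)\in F_j
\end{equation*}
satisfies $\ip{\eta}{\theta_i}=1$, $\ip{\eta}{\theta_{i'}}=0$, and $|\eta|=1/\alpha$. Define
\begin{equation*}
 c'(s)\coloneqq\ip{b(s)}{\theta_i}\eta\qquad\text{and}\qquad c\coloneqq b-c'.
\end{equation*}
These sequences take values in $G_j$. The terms of $c$ are orthogonal to $\theta_i$, and those of $c'$ to $\theta_{i'}$. Therefore
\begin{equation}\label{eq: c}
 |D_ic|\leq\frac{|c|}{\sigma},\qquad|D_{i'}c'|\leq\frac{|c'|}{\sigma},\qquad|c|\leq\frac{2|b|}{\alpha},\qquad|c'|\leq\frac{|b|}{\alpha}.
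\end{equation}
Also, $P_Vc(0)=0$: indeed, $c'(0)=0$ if $d_j=d$, while $\eta\perp V$ if $d_j\neq d$. Now put
\begin{equation*}
 h\coloneqq\Phi_{i'}\cdots\Phi_pb-\Phi_{i'}\cdots\Phi_{i+1}c\qquad\text{and}\qquad f\coloneqq P_{i'}h.
\end{equation*}
Then $h$ is $(i'+1)$-admissible, is supported in $[-n_p/50,2n_{i'}]$, and satisfies $|h|\leq3Q|b|/\alpha$. We can write $h=\Phi_{i'}h_0$, where $h_0$ is $i'$-admissible and supported in $[-n_p/50,2n_{i'-1}]$. Hence $f=Z_{i'}h_0$ is supported in the latter interval too. The desired splitting is
\begin{equation*}
 \Lambda=g+g',\qquad\text{where}\quad g\coloneqq c^{[i+1]}+f^{[i'+1]}\quad\text{and}\quad g'\coloneqq(h-f)^{[i'+1]}.
\end{equation*}
By \eqref{eq: extension}, $P_Vg(0)=P_Vc(0)+P_Vf(0)=0$. So $g\perp W$, and hence $g'\perp W$. \smallskip

We estimate the three pieces in turn, writing $\tau\coloneqq2^{-n_p/11}$. Since $P_ic=0$, Lemma \ref{lem: shifted}\ref{item: near} and \eqref{eq: c} give
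\begin{equation}\label{eq: piece1}
 \|S^mc^{[i+1]}\|\leq3|c|/\sigma+\tau|c|.
\end{equation}

The sequence $S^mf$ takes values in $E_{i'}$, so $q_l(S^mf)=0$ for $l<i'$, and the first term of $q_{i'}(S^mf)$ is zero as well. Its support lies in $[n_p/2,n_{i'}/25]$, hence it has distance at least $n_p/2$ both from $0$ and from $J_{i'}$. By \eqref{eq: far}, $\|S^mf\|_{i'}\leq4Q2^{-n_p/2}|h|$. Together with \eqref{eq: extension} and \eqref{eq: Q}, this yields
\begin{equation}\label{eq: piece2}
 \|S^mf^{[i'+1]}\|\leq\tau|h|.
\end{equation}

Finally, if $l\geq p$ and $u$ is supported in $[-n_p/50,\infty)$, then $\Phi_lu$ coincides with $(I+Z_l)u$ on $(-\infty,n_p/2]$. On this half-line, therefore, $h$ differs from $b-c=c'$ by an $E_*$-valued sequence. Since $D_{i'}$ vanishes on $E_*$, we get $D_{i'}(h-f)=D_{i'}c'+r$, where $r$ is supported in $(n_p/2,\infty)$ and $|r|\leq Q|h|$. As $|m'-n_{i'}|\leq i'\leq n_p/1000$, it follows that
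\begin{equation*}
 \|S^{m'-n_{i'}}D_{i'}(h-f)\|_0\leq|c'|/\sigma+Q2^{-n_p/3}|h|.
\end{equation*}
We have $P_{i'}(h-f)=0$, so Lemma \ref{lem: shifted}\ref{item: near} applies and gives
\begin{equation}\label{eq: piece3}
 \|S^{m'}g'\|\leq3|c'|/\sigma+2\tau|h|.
\end{equation}

We add \eqref{eq: piece1}, \eqref{eq: piece2}, and \eqref{eq: piece3}. Since $11Q\sigma\tau\leq1$ by \eqref{eq: Q}, we obtain
\begin{equation*}
 \|S^mg\|+\|S^{m'}g'\|\leq\frac{9|b|}{\alpha\sigma}+\frac{11Q\tau|b|}{\alpha}\leq\frac{10\,C_j|a|}{\alpha\sigma}.
\end{equation*}
On the other hand, $g$ and $g'$ are orthogonal to $W$, so \eqref{eq: duality} gives
\begin{equation*}
 \ip{\Lambda}{x}=\ip{S^mg}{T^m(x+w)}+\ip{S^{m'}g'}{T^{m'}(x+w')}.
\end{equation*}
Thus $\alpha\,|\ip{\Lambda}{x}|\leq10R|a|C_j/\sigma$, and the lemma follows as soon as $j\geq10R|a|/|\ip{\Lambda}{x}|$.
\end{proof}

We now have all the ingredients for the main result.

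\begin{thm}\label{thm: main}
On the real or complex separable infinite-dimensional Hilbert space $H$ there is an invertible mixing operator $T$ with the following property. For every $d\in\{2,3,\dots,\infty\}$ there is a closed proper subspace $W_d$ of $H$, of Hilbert dimension $d$, such that:
\begin{enumerate}
\item\label{item: hc} every non-zero vector of $W_d$ is hypercyclic for $T$;
\item\label{item: escape} for every $x\in H\setminus W_d$ there is $w\in W_d$ such that $\|T^m(x+w)\|\to\infty$ as $m\to+\infty$.
\end{enumerate}
In particular, each $W_d$ is a maximal hypercyclic manifold.
\end{thm}

\begin{proof}
We use the operator and the subspaces of Section \ref{sec: operator}. By Lemma \ref{lem: separation} and Propositions \ref{prop: mixing} and \ref{prop: hypercyclic}, it only remains to prove \ref{item: escape}. Indeed, \ref{item: escape} for $d=2$ produces non-zero vectors that are not hypercyclic, so that $W_\infty$ is proper as well. Fix $d$ and $x\in H\setminus W_d$. We claim that
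\begin{equation}\label{eq: ae}
 \|T^m(x+s\iota e_1+t\iota e_2)\|\to\infty\qquad\text{for almost every }(s,t)\in\R^2.
\end{equation}
Fix $R\in\N$ and consider the sets
\begin{equation*}
 A_m\coloneqq\{(s,t)\in[-R,R]^2\colon\|T^m(x+s\iota e_1+t\iota e_2)\|\leq R\}.
\end{equation*}
By Lemma \ref{lem: expansion}, for large $m$ all sections of $A_m$ parallel to one of the axes have length at most $4R\e_m$. So $A_m$ has area at most $8R^2\e_m$. Since $R$ is arbitrary, \eqref{eq: ae} will follow from the Borel--Cantelli lemma once we show that
\begin{equation}\label{eq: sum}
 \sum_{m\colon A_m\neq\emptyset}\e_m<\infty.
\end{equation}

We first count the active indices in $I_j$, for $j$ large. Each of them corresponds to a vector $\omega\theta$ with $\omega\in\Omega_j$ and $\theta\in\Theta_j$. Regard the projections $P_\theta$ as points of the real normed space of self-adjoint operators on $F_j$, whose dimension is at most $(\dim F_j)^2$. By \eqref{eq: alpha} they are $1/(j\sigma_j)$-separated. By Lemma \ref{lem: two returns}, those that come from active indices lie in a ball of radius $jC_j/\sigma_j$. Comparing volumes, we see that there are at most $(1+2j^2C_j)^{(\dim F_j)^2}$ of them. Hence $I_j$ contains at most $N_j$ active indices.

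Now let $m$ be such that $A_m\neq\emptyset$, and let $i$ be as in \eqref{eq: eps}. Then either $|m-n_i|>i$, or $i$ is active. Apart from finitely many terms, the sum in \eqref{eq: sum} is therefore at most
\begin{equation*}
 \sum_m2^{-m/10}+3\sum_i\sum_{|l|>i}2^{-|l|}+9\sum_j\frac{N_j}{\sigma_j}.
\end{equation*}
This is finite, because $\sigma_j=2^jN_j$.
\end{proof}

Combining this with Theorems \ref{thm: HB} and \ref{thm: sigma}, we obtain a complete answer for countable dimensions.

\begin{cor}\label{cor: dimensions}
A cardinal $\kappa\leq\aleph_0$ is the dimension of a maximal hypercyclic manifold of some hypercyclic operator on a Banach space if and only if $2\leq\kappa<\aleph_0$.
\end{cor}

\begin{rmk}
Theorem \ref{thm: main} also shows that the assumptions in Section \ref{sec: positive} are needed. The manifolds $W_2$ and $W_\infty$ show that neither infinite dimension nor $\sigma$-compactness can be dropped from Theorem \ref{thm: sigma}. The extension in that theorem may have to stay inside $\overline W$: by \eqref{eq: ae}, every hypercyclic manifold containing $\iota(V_\infty\cap E_{00})$ is contained in $W_\infty$. Lastly, the hypothesis of Theorem \ref{thm: kitai} cannot be replaced by mixing. That mixing does not imply Kitai's criterion was proved by Grivaux \cite{Grivaux}.
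\end{rmk}

\section{Final remarks}\label{sec: final}
We close with an observation on the dimensions that Corollary \ref{cor: dimensions} does not cover, and with three questions.

\subsection{Uncountable dimensions}
Let $\operatorname{cov}(\mathcal M)$ be the least number of meagre sets needed to cover $\R$ or, equivalently, any non-zero separable Banach space. A hypercyclic manifold $W$ of algebraic dimension $\kappa$, where $\aleph_0\leq\kappa<\operatorname{cov}(\mathcal M)$, is never maximal. Indeed, $W$ is the union of $\kappa$ compact sets $K$. By Lemma \ref{lem: density}, the sets $\mathcal O_1(K,U)\cap\overline W$, with $U$ in a countable base, are open and dense in $\overline W$. They consequently have a common point $x$, and $W\oplus\K x$ is a hypercyclic manifold. Thus, under Martin's axiom, the algebraic dimensions of maximal hypercyclic manifolds of hypercyclic operators are exactly $2,3,4,\dots$ and $\mathfrak c$.

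\subsection{Further research}
The preceding argument leaves open what happens when $\operatorname{cov}(\mathcal M)<\mathfrak c$.

\begin{probl}
Is it consistent that some operator has a maximal hypercyclic manifold whose dimension is infinite and smaller than $\mathfrak c$?
\end{probl}

Our construction builds the space together with the operator, and it uses the fact that a closed subspace of a Hilbert space is again a Hilbert space. It does not let us prescribe the underlying space.

\begin{probl}
Does every separable infinite-dimensional Banach space support an operator with a maximal hypercyclic manifold of dimension two?
\end{probl}

Finally, the proof of Theorem \ref{thm: kitai} depends on compactness, and so it says nothing about closed infinite-dimensional manifolds.

\begin{probl}
Can an operator that satisfies Kitai's criterion have a closed maximal hypercyclic manifold?
\end{probl}

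\end{document}
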